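\documentclass[12pt,3p]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bud}{\widetilde{\bu}}
\newcommand{\thetad}{\widetilde{\theta}}
\newcommand{\nR}{\mathbb R}
\newcommand{\nQ}{\mathbb Q}
\newcommand{\nZ}{\mathbb Z}
\newcommand{\h}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\dist}{dist}

\title{On the Weak Sigma-Attractor of the Semi-Dissipative Boussinesq
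Equations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of the theorem of Biswas, Foias and
Larios on the structure of the weak sigma-attractor of the 2D Boussinesq
system with viscosity and without thermal diffusion. One energy estimate shows
that the solution operators are H\"older continuous, in the norm of
$L^2\times\h^{-1}$, on a family of compact convex absorbing sets. The whole
theorem then follows from elementary facts about decreasing families of
compact sets. No limit is taken in the equations.

\noindent
{\sc R\'esum\'e.} Nous donnons une d\'emonstration courte du th\'eor\`eme de
Biswas, Foias et Larios sur le sigma-attracteur faible du syst\`eme de
Boussinesq bidimensionnel sans diffusion thermique. Une estimation d'\'energie
montre que le semi-groupe est h\"old\'erien, pour la norme de
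$L^2\times\h^{-1}$, sur une famille de convexes compacts absorbants. Le
th\'eor\`eme en d\'ecoule par un argument de compacts embo\^it\'es.
\end{abstract}

\maketitle
\tableofcontents

% =====================================================================
\section{Introduction}\label{sec_intro}
% =====================================================================

\noindent
The large-time behavior of a viscous flow is commonly described by a global
attractor. The usual construction has two steps: one finds a compact absorbing
set, and one shows that the solution operators are continuous on it; see,
e.g., \cite{CF,Hale,Temam_IDDS}. When buoyancy is carried by the flow without
diffusing, the first step fails in the natural phase space, since the $L^2$
norm of the temperature is conserved. For this situation, Biswas, Foias and
Larios \cite{BFL} introduced the \emph{weak sigma-attractor}, the union of all
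bounded global trajectories. Their main result \cite[Theorem 5.1]{BFL} says
that this set is a countable union of weakly compact, connected, invariant
pieces, that it attracts bounded sets in the weak topology, and that every
solution is tracked by a trajectory lying on it.

The proof in \cite{BFL} rests on two compactness arguments for sequences of
solutions. The first \cite[Lemma 5.2]{BFL} produces global trajectories. It
uses uniform bounds on time derivatives, two rounds of the Arzel\`a-Ascoli
Theorem with diagonal extraction, and a passage to the limit in the weak
formulation. The second \cite[Proposition 5.3]{BFL} repeats the procedure to
obtain weak continuity of the semigroup. There the limit is identified by the
uniqueness theorem of Danchin and Paicu \cite{DP}, which is proved by
paradifferential calculus. He and Sun \cite{HS} later added to the theorem,
showing that the velocity is attracted strongly in $\h^1$ and that the
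attractor has a pancake-like structure. Weak attractors and tracking can also
be obtained from the theory of evolutionary systems \cite{Ch}, but compactness
of the set of trajectories is then a hypothesis, which still has to be
verified for the equation at hand.

We show that both compactness arguments can be dispensed with. Once the size
of the temperature is bounded by a number $r$, and distances are measured in
$L^2\times\h^{-1}$, the usual two-step construction works. The energy and
enstrophy inequalities give a compact convex absorbing set $K_r$, and one
Gr\"onwall argument shows that the solution operators $S(t)$ are H\"older
continuous on it. The pieces of the attractor turn out to be the sets
$\bigcap_{t\geq0}S(t)K_r$, and every assertion of the theorem can be read off
from this formula and the H\"older estimate. The uniqueness theorem of
\cite{DP} is needed only to give the symbol $S(t)$ its meaning on the whole
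phase space (see Remark \ref{rem_uniqueness}).

The H\"older estimate is a quantitative form of the uniqueness proof of Larios,
Lunasin and Titi \cite{LLT}. The idea of writing the temperature as
$\triangle\xi$, and then arguing as Yudovich \cite{Yu} did for the Euler
equations, is theirs. We organize the computation so that one logarithmic
product inequality, of a kind going back to \cite{BG,Titi}, handles all the
nonlinear terms. The facts about compact sets are classical
\cite{Hale,Temam_IDDS}. Our contribution is the observation that these
ingredients, all of which we prove, are enough for the full theorem.

Section \ref{sec_prelim} fixes notation and lists the known results we assume.
Section \ref{sec_attractor} recalls the definitions from \cite{BFL}. The
theorem is stated and proved in Section \ref{sec_main}. The standard
computation behind the absorbing set is in the appendix, Section
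\ref{sec_appendix}.

\subsection{The system}

On the torus $\Omega=\nR^2/(L\nZ^2)$, we consider a velocity $\bu$, a pressure
$p$ and a temperature $\theta$ satisfying
\begin{subequations}\label{Bouss}
\begin{align}
\label{Bouss_mo}
\partial_t\bu+(\bu\cdot\nabla)\bu+\nabla p&=\nu\triangle\bu+\theta\bg,
\qquad \nabla\cdot\bu=0,\\
\label{Bouss_den}
\partial_t\theta+\nabla\cdot(\bu\theta)&=0.
\end{align}
\end{subequations}
The viscosity $\nu>0$ and the vector $\bg=(0,g)^T$, $g>0$, are constant. As in
\cite{BFL}, both $\bu$ and $\theta$ have mean zero.

% =====================================================================
\section{Notation and Preliminaries}\label{sec_prelim}
% =====================================================================

\noindent
The Lebesgue spaces $L^q$ and the Sobolev spaces $\h^m$ consist of mean-free
functions on $\Omega$, with scalar, vector or matrix values. We write
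$\ip{\cdot}{\cdot}$ for the $L^2$ inner product, and we set
\[
\|f\|_{\h^1}:=\|\nabla f\|_{L^2},\qquad
\|f\|_{\h^{-1}}:=\|\nabla\triangle^{-1}f\|_{L^2}.
\]
Let $H$ and $V$ be the spaces of divergence-free vector fields in $L^2$ and
$\h^1$, and let $A=-\triangle$ be the Stokes operator, with domain
$\cD(A)=\h^2\cap V$. The phase space is $H\times L^2$, and its points are
denoted by $z=(\bu,\theta)$. We also use the larger space
\[
E:=H\times\h^{-1},\qquad
\|z\|_E^2:=\|\bu\|_{L^2}^2+\|\theta\|_{\h^{-1}}^2.
\]
With $\kappa_0:=2\pi/L$, the Poincar\'e and Ladyzhenskaya inequalities read
\begin{equation}\label{basic}
\kappa_0\|f\|_{L^2}\leq\|f\|_{\h^1},\qquad
\|f\|_{L^4}^2\leq C\|f\|_{L^2}\|f\|_{\h^1}.
\end{equation}
Integration by parts gives $\|\nabla f\|_{\h^1}=\|\triangle f\|_{L^2}$ and, for
$\bu,\bv\in\cD(A)$, the familiar identities (see, e.g., \cite{CF,Temam_IDDS})
\begin{equation}\label{cancel}
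\ip{(\bv\cdot\nabla)\bu}{\bu}=0,\qquad \ip{(\bu\cdot\nabla)\bu}{A\bu}=0.
\end{equation}

\subsection{Known Results on Well-Posedness}

\begin{definition}
A \emph{solution} on a time interval $I$ is a function
$z=(\bu,\theta)\in C(I,H\times L^2)$, with $\bu\in L^2_{\rm loc}(I,V)$, which
satisfies \eqref{Bouss} in the sense of distributions for some $p$. A solution
on $I=\nR$ is called a \emph{global trajectory}.
\end{definition}

We assume the following background, all of which is also assumed in
\cite[Section 2.1]{BFL}.

\begin{theorem}\label{thm_known}
\leavevmode
\begin{itemize}
\item[(a)] Each $z_0\in H\times L^2$ is the initial value of a unique solution
on $[0,\infty)$, denoted by $S(t)z_0$.
\item[(b)] Along any solution, $\|\theta(t)\|_{L^2}$ is constant.
\item[(c)] Any solution on $[s,T]$ has $\partial_t\bu\in L^2([s,T],V')$. If
$\bu(s)\in V$, then $\bu\in C([s,T],V)\cap L^2([s,T],\cD(A))$ and
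$\partial_t\bu\in L^2([s,T],H)$.
\end{itemize}
\end{theorem}

Part (a) is the periodic form, recorded in \cite[Theorem 2.2]{BFL}, of the
theorem of \cite{DP}; existence on the torus is proved in \cite{LLT}. Part (b)
is a property of the linear transport equation \cite{DL}. Part (c) is the
classical regularity of the 2D Navier-Stokes equations with a force that is
bounded in $L^2$ \cite{CF,Temam_NSE}.

% =====================================================================
\section{The Weak Sigma-Attractor}\label{sec_attractor}
% =====================================================================

\noindent
We recall the objects introduced in \cite{BFL}.

\begin{definition}
The \emph{weak sigma-attractor} $\cA$ is the union of all global trajectories
which are bounded in $H\times L^2$.
\end{definition}

\begin{definition}
For $r\geq0$, let $R=R(r):=2gr/(\nu\kappa_0^2)$ and
\[
B_r:=\{(\bu,\theta)\in H\times L^2:\ \|\bu\|_{L^2}\leq R,\
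\|\theta\|_{L^2}\leq r\}.
\]
The \emph{local attractor at level $r$} is
\begin{equation}\label{ardef}
\cA_r:=\bigcap_{s\geq0}W_s,\qquad
W_s:=\text{the weak closure in $H\times L^2$ of }\bigcup_{t>s}S(t)B_r.
\end{equation}
\end{definition}

The sets $B_r$ and $\cA_r$ increase with $r$, and each bounded set lies in
some $B_r$. To measure attraction, fix a dense sequence $(\phi_j)$ of non-zero
elements of $H\times L^2$, and put
\[
d(z,z'):=\sum_{j=1}^\infty\frac{|\ip{z-z'}{\phi_j}|}{2^j\|\phi_j\|_{L^2}},
\qquad
\dist(X,D):=\sup_{z\in X}\,\inf_{z'\in D}d(z,z').
\]
The metric $d$ induces the weak topology on every bounded set. We say that a
set $\cA'$ \emph{attracts all bounded sets} if, for each bounded
$X\subset H\times L^2$, there is a weakly compact $D\subset\cA'$ such that
$\dist(S(t)X,D)\to0$ as $t\to\infty$. (Another reading of this phrase is
treated in Remark \ref{rem_minimal}.)

% =====================================================================
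\section{Structure of the Attractor}\label{sec_main}
% =====================================================================

\noindent
We can now state the theorem, keeping the original numbering of its parts.

\begin{theorem}[{\cite[Theorem 5.1]{BFL}}]\label{thm_main}
The following statements hold.
\begin{itemize}
\item[(i)] $\cA=\bigcup_{r\geq0}\cA_r=\bigcup_{r\geq0,\,r\in\nQ}\cA_r$.
\item[(ii)] Every steady state of \eqref{Bouss} belongs to $\cA$.
\item[(iii)] $\cA$ has no interior point in $H\times L^2$, for either the
strong or the weak topology.
\item[(iv)] $\cA$ is neither empty nor all of $H\times L^2$, and it contains
infinite-dimensional linear subspaces.
\item[(v)] Each $\cA_r$ is weakly compact, so that $\cA$ is $\sigma$-compact in
the weak topology.
\item[(vi)] For each bounded $X\subset H\times L^2$, there is an $r>0$ with
$\dist(S(t)X,\cA_r)\to0$ as $t\to\infty$. Thus $\cA$ attracts all bounded sets.
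\item[(vii)] The sets $\cA_r$, $r\geq0$, and $\cA$ are weakly connected.
\item[(viii)] $S(t)\cA=\cA$ for $t\geq0$, and $\cA$ is contained in every set
which attracts all bounded sets.
\item[(ix)] For each solution $(\bu,\theta)$ on $[0,\infty)$, there is a global
trajectory $(\bu_\infty,\theta_\infty)$ in $\cA$ such that, for all
$\epsilon,M>0$, there are arbitrarily large $T$ with
\[
\sup_{|s|\leq M}\left\{\|\bu(s+T)-\bu_\infty(s)\|_{L^2}
+\|\theta(s+T)-\theta_\infty(s)\|_{\h^{-1}}\right\}<\epsilon.
\]
\end{itemize}
\end{theorem}

\subsection{Auxiliary Results}

The proof takes place in the convex set
\[
K_r:=\{(\bu,\theta)\in V\times L^2:\ \|\bu\|_{\h^1}\leq\kappa_0R,\
\|\theta\|_{L^2}\leq r\}\subset B_r.
\]
This set is weakly compact in $V\times L^2$, so it is compact in $E$ by
Rellich's theorem. A sequence in $K_r$ which converges in $E$ also converges
weakly in $H\times L^2$, being bounded there. Since a continuous bijection from
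a compact space onto a Hausdorff space is a homeomorphism, \emph{the topology
of $E$ and the weak topology of $H\times L^2$ agree on $K_r$}. Topological
terms applied to subsets of $K_r$ refer to this common topology.

The first lemma is the usual absorbing ball estimate. It is proved in the
appendix.

\begin{lemma}\label{lem_absorb}
Let $\tau:=2/(\nu\kappa_0^2)$. Then $S(\tau)B_r\subset K_r$, and
$S(t)K_r\subset K_r$ for $t\geq0$. Moreover, solutions starting in $K_r$
satisfy
\begin{equation}\label{H2}
\nu\int_0^T\|A\bu\|_{L^2}^2\,dt\leq\kappa_0^2R^2+\frac{g^2r^2}{\nu}\,T.
\end{equation}
\end{lemma}

The second lemma compensates for the failure of the embedding
$\h^1\subset L^\infty$. Its proof is the frequency splitting of \cite{BG}.

\begin{lemma}\label{lem_product}
There is a constant $C=C(L)$ such that, for $f\in\h^1$, $Z\in L^4$ and
$N\geq e$,
\[
\big\||f|\,|Z|\big\|_{L^2}\leq C\|f\|_{\h^1}
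\left(\sqrt{\log N}\,\|Z\|_{L^2}+N^{-1/2}\|Z\|_{L^4}\right).
\]
\end{lemma}

\begin{proof}
Let $f_N$ be the part of the Fourier series of $f$ with indices $\bk\in\nZ^2$,
$0<|\bk|\leq N$. Since $\sum_{0<|\bk|\leq N}|\bk|^{-2}\leq C\log N$, the
Cauchy-Schwarz inequality gives
$\|f_N\|_{L^\infty}\leq C\sqrt{\log N}\,\|f\|_{\h^1}$. Since
$\|f-f_N\|_{L^2}\leq(\kappa_0N)^{-1}\|f\|_{\h^1}$, \eqref{basic} gives
$\|f-f_N\|_{L^4}\leq CN^{-1/2}\|f\|_{\h^1}$. Now apply H\"older's inequality
to each part.
\end{proof}

The next proposition is the main step. Its first half follows \cite{LLT}.

\begin{proposition}\label{prop_holder}
For $r\geq0$ and $T>0$, there are constants $C,\alpha>0$ such that any two
solutions $z_1,z_2$ starting in $K_r$ satisfy
\begin{equation}\label{holder}
\|z_1(t)-z_2(t)\|_E\leq C\|z_1(0)-z_2(0)\|_E^{\alpha},\qquad 0\leq t\leq T.
\end{equation}
\end{proposition}

\begin{proof}
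Below, $C$ and $\Lambda$ depend only on $\nu$, $g$, $L$ and $r$. Write
$z_i=(\bu_i,\theta_i)$ and
\[
\bud:=\bu_1-\bu_2,\qquad \thetad:=\theta_1-\theta_2,\qquad
\xi:=\triangle^{-1}\thetad,\qquad Z:=(\bud,\nabla\xi),
\]
so that $\|Z\|_{L^2}=\|z_1-z_2\|_E$. Both solutions stay in $K_r$. Hence
$\|Z\|_{\h^1}^2=\|\bud\|_{\h^1}^2+\|\thetad\|_{L^2}^2\leq C$, and \eqref{basic}
yields
\begin{equation}\label{Zbound}
\|Z\|_{L^2}+\|Z\|_{L^4}\leq C.
\end{equation}
Subtracting the equations, we have
\begin{align*}
\partial_t\bud+(\bu_2\cdot\nabla)\bud+(\bud\cdot\nabla)\bu_1
+\nabla(p_1-p_2)&=\nu\triangle\bud+\bg\triangle\xi,\\
\partial_t\triangle\xi+\nabla\cdot(\bu_1\triangle\xi+\bud\,\theta_2)&=0.
\end{align*}
By Theorem \ref{thm_known}(c) and the embedding $\h^2\subset L^\infty$, we have
$\partial_t(z_1-z_2)\in L^2([0,T],E)$. Thus $\|Z\|_{L^2}^2$ is absolutely
continuous, and we may test the two equations with $\bud$ and $-\xi$. Using
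\eqref{cancel} and the identity
$-\ip{\bu_1\triangle\xi}{\nabla\xi}=\ip{(\nabla\xi\cdot\nabla)\bu_1}{\nabla\xi}$,
which follows from $\nabla\cdot\bu_1=0$ on integrating by parts, we find
\begin{align}
\frac12\frac{d}{dt}\|Z\|_{L^2}^2+\nu\|\bud\|_{\h^1}^2
&=-\ip{(\bud\cdot\nabla)\bu_1}{\bud}
+\ip{(\nabla\xi\cdot\nabla)\bu_1}{\nabla\xi}\notag\\
&\qquad-\ip{\bud\,\theta_2}{\nabla\xi}
-\ip{\nabla(\bg\cdot\bud)}{\nabla\xi}\notag\\
&\leq\big\||\nabla\bu_1|\,|Z|\big\|_{L^2}\|Z\|_{L^2}
+r\big\||\bud|\,|Z|\big\|_{L^2}+g\|\bud\|_{\h^1}\|Z\|_{L^2}.
\label{diff_energy}
\end{align}

Fix $\delta\in(0,1]$ and put $Y:=\|Z\|_{L^2}^2+\delta$. By \eqref{Zbound},
there is a constant $\Lambda$ such that $\ell:=\log(\Lambda/Y)\geq1$ at all
times. Lemma \ref{lem_product} with $N=\Lambda/Y$, together with
\eqref{Zbound}, gives
\[
\big\||f|\,|Z|\big\|_{L^2}\leq C\|f\|_{\h^1}\sqrt{Y\ell}.
\]
We use this in \eqref{diff_energy} with $f=\nabla\bu_1$ and with $f=\bud$, and
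obtain
\[
\frac12\frac{dY}{dt}+\nu\|\bud\|_{\h^1}^2
\leq C\|A\bu_1\|_{L^2}\,Y\ell+C\|\bud\|_{\h^1}\sqrt{Y\ell}.
\]
By Young's inequality, $dY/dt\leq C(1+\|A\bu_1\|_{L^2})\,Y\ell$, that is,
\[
\frac{d\ell}{dt}\geq-C(1+\|A\bu_1\|_{L^2})\,\ell.
\]
Gr\"onwall's inequality and \eqref{H2} now give $\ell(t)\geq\alpha\ell(0)$ on
$[0,T]$, where $\alpha\in(0,1)$ depends only on $\nu$, $g$, $L$, $r$ and $T$.
Equivalently, $Y(t)\leq\Lambda^{1-\alpha}Y(0)^\alpha$. Letting $\delta\to0$
proves \eqref{holder}.
\end{proof}

The last lemma is classical. It uses only that $S(t)$ is a semigroup of
continuous maps on the compact metric space $K_r$.

\begin{lemma}\label{lem_nested}
Let $K\subset K_r$ be non-empty and closed, with $S(t)K\subset K$ for $t\geq0$,
and let $K^\infty:=\bigcap_{t\geq0}S(t)K$.
\begin{itemize}
\item[(a)] If $O$ is open in $K_r$ and contains $K^\infty$, then
$S(t)K\subset O$ for all large $t$.
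\item[(b)] $K^\infty$ is non-empty and compact. It is connected if $K$ is.
\item[(c)] $K^\infty$ is the union of the global trajectories contained in $K$.
In particular, $S(t)K^\infty=K^\infty$ for $t\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $S(t)K$ decrease as $t$ increases, and they are compact by Proposition
\ref{prop_holder}. Recall that a decreasing family of non-empty compact sets
has a non-empty compact intersection. Applied to $S(t)K\setminus O$ and to
$S(t)K$, this gives (a) and the first half of (b). If $K^\infty$ is the union
of two disjoint non-empty compact sets, then these have disjoint open
neighborhoods, which by (a) disconnect $S(t)K$ for large $t$. This is
impossible when $K$ is connected.

A global trajectory $z(\cdot)$ in $K$ lies in $K^\infty$, because
$z(s)=S(t)z(s-t)$ for all $t\geq0$. Conversely, let $z_0\in K^\infty$. The
compact sets $\{z\in S(t)K:S(1)z=z_0\}$ decrease in $t$, and they are non-empty
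because $z_0\in S(t+1)K$. Hence $z_0=S(1)z_1$ for some $z_1\in K^\infty$.
Repeating this, we find $z_n\in K^\infty$ with $z_{n-1}=S(1)z_n$ for all
$n\geq1$. The formula $z(t):=S(t+n)z_n$, $t\geq-n$, then defines a global
trajectory in $K$ through $z_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

We first identify the local attractors. Let $s\geq\tau$. The set
$S(s-\tau)K_r$ is compact, hence weakly closed, and by Lemma \ref{lem_absorb}
it contains $S(t)B_r$ for all $t>s$. Since also $K_r\subset B_r$, the
decreasing sets $W_s$ in \eqref{ardef} satisfy
$S(s+1)K_r\subset W_s\subset S(s-\tau)K_r$. Therefore
\begin{equation}\label{formula}
\cA_r=\bigcap_{t\geq0}S(t)K_r=K_r^\infty.
\end{equation}
In parts (i)--(viii), Lemma \ref{lem_nested} is applied with $K=K_r$.

\begin{proof}[Proof of (i)]
By \eqref{formula} and Lemma \ref{lem_nested}(c), $\cA_r\subset\cA$.
Conversely, a bounded global trajectory $z(\cdot)$ lies in some $B_r$. Then
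$z(t)=S(\tau)z(t-\tau)\in K_r$ for all $t$, so the trajectory lies in $\cA_r$.
Rational values of $r$ suffice because $\cA_r$ increases with $r$.
\end{proof}

\begin{proof}[Proof of (ii), (iii) and (iv)]
A steady state is a bounded global trajectory, which gives (ii). By (i) and
\eqref{formula}, $\cA$ lies in $V\times L^2$, a proper linear subspace of
$H\times L^2$. Thus $\cA$ is a proper subset with no strong interior point, and
hence no weak one. Finally, if $\theta\in L^2$ depends on $x_2$ alone, then
$(\mathbf 0,\theta)$ is a steady state, with the periodic pressure
$p=g\int_0^{x_2}\theta$. These states form an infinite-dimensional subspace.
\end{proof}

\begin{proof}[Proof of (v) and (vii)]
As $K_r$ is convex, $\cA_r$ is weakly compact and weakly connected by
\eqref{formula} and Lemma \ref{lem_nested}(b). By (i), $\cA$ is a countable
increasing union of such sets, so it is weakly $\sigma$-compact and weakly
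connected.
\end{proof}

\begin{proof}[Proof of (vi)]
Choose $r>0$ with $X\subset B_r$. Then $S(t)X\subset S(t-\tau)K_r$ for
$t\geq\tau$. Given $\epsilon>0$, apply Lemma \ref{lem_nested}(a) to
$O=\{z\in K_r:d(z,\cA_r)<\epsilon\}$.
\end{proof}

\begin{proof}[Proof of (viii)]
By Lemma \ref{lem_nested}(c), $S(t)\cA_r=\cA_r$ for every $r$, and so
$S(t)\cA=\cA$. Suppose that $\cA'$ attracts all bounded sets. For each $r$,
there is a weakly compact $D\subset\cA'$ such that
\begin{equation}\label{minimal}
\dist(\cA_r,D)=\dist(S(t)\cA_r,D)\to0\quad\text{as }t\to\infty.
\end{equation}
Since $D$ is closed for $d$, this means that $\cA_r\subset D$. Hence
$\cA\subset\cA'$.
\end{proof}

\begin{proof}[Proof of (ix)]
Let $z=(\bu,\theta)$, choose $r$ with $z(0)\in B_r$, and let $K\subset K_r$ be
the closure of $\{z(t):t\geq\tau\}$. By continuity, $S(s)K$ lies in the closure
of $\{z(t):t\geq\tau+s\}$, and in particular in $K$. By Lemma
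\ref{lem_nested}, $K^\infty$ contains a global trajectory
$z_\infty=(\bu_\infty,\theta_\infty)$. It is bounded, so it lies in $\cA$.

Let $M>0$. Since $z_\infty(-M)\in S(s)K$ for every $s\geq0$, there are times
$t_n\to\infty$, $t_n\geq\tau$, with $z(t_n)\to z_\infty(-M)$ in $E$.
Proposition \ref{prop_holder}, on an interval of length $2M$, gives
\[
\sup_{|s|\leq M}\|z(s+t_n+M)-z_\infty(s)\|_E
\leq C\|z(t_n)-z_\infty(-M)\|_E^\alpha\to0.
\]
We may therefore take $T=t_n+M$ for any sufficiently large $n$.
\end{proof}

\begin{remark}\label{rem_minimal}
In (viii), attraction is meant in the same sense as in (vi). One could instead
ask only that $\dist(S(t)X,\cA')\to0$ for every bounded $X$. Then
\eqref{minimal}, with $D=\cA'$, shows that $\cA$ lies in the $d$-closure of
$\cA'$, and so in $\cA'$ itself if this set is closed. Closedness is used
tacitly at this point in \cite{BFL}, and under this reading it cannot be
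dropped: by (iv), the origin is not isolated in $\cA$, so deleting it from
$\cA$ does not change $\dist(\,\cdot\,,\cA)$.
\end{remark}

\begin{remark}\label{rem_uniqueness}
The proofs of Lemma \ref{lem_absorb} and Proposition \ref{prop_holder} apply to
arbitrary solutions and use only parts (b) and (c) of Theorem \ref{thm_known}.
Moreover, \eqref{holder} itself implies uniqueness for data in $K_r$. Thus, if
$S(t)X$ is read as the set of values at time $t$ of all solutions starting in
$X$, the whole proof stands without the uniqueness statement in Theorem
\ref{thm_known}(a).
\end{remark}

% =====================================================================
\section{Appendix}\label{sec_appendix}
% =====================================================================

\subsection{The Absorbing Set}

\begin{proof}[Proof of Lemma \ref{lem_absorb}]
Consider a solution starting in $B_r$. By Theorem \ref{thm_known}(b),
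$\|\theta(t)\bg\|_{L^2}\leq gr$ for all $t\geq0$.

Suppose first that it starts in $K_r$. Testing \eqref{Bouss_mo} with $A\bu$,
and using \eqref{cancel} and Young's inequality, we get
\[
\frac{d}{dt}\|\bu\|_{\h^1}^2+\nu\|A\bu\|_{L^2}^2
\leq\frac{g^2r^2}{\nu}=\frac{\nu\kappa_0^2}{4}(\kappa_0R)^2.
\]
Integration gives \eqref{H2}. Since $\|A\bu\|_{L^2}\geq\kappa_0\|\bu\|_{\h^1}$,
Gr\"onwall's inequality shows that the bound $\|\bu\|_{\h^1}\leq\kappa_0R$
persists. Thus $S(t)K_r\subset K_r$.

In general, testing \eqref{Bouss_mo} with $\bu$, and using also \eqref{basic},
we get
\[
\frac{d}{dt}\|\bu\|_{L^2}^2+\nu\|\bu\|_{\h^1}^2
\leq\frac{g^2r^2}{\nu\kappa_0^2}=\frac{\nu}{4}(\kappa_0R)^2.
\]
Averaging over $[0,\tau]$ yields
\[
\frac1\tau\int_0^\tau\|\bu\|_{\h^1}^2\,dt
\leq\frac{R^2}{\nu\tau}+\frac14(\kappa_0R)^2=\frac34(\kappa_0R)^2.
\]
Hence the solution is in $K_r$ at some time in $[0,\tau]$, and it remains there
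afterwards.
\end{proof}

\end{document}
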